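\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{case}{Case}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Ramsey numbers of triangles versus graphs of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a graph with $p$ vertices and $q$ edges. Goddard and Kleitman and, independently, Sidorenko proved Harary's conjecture that $R(K_3, G) \le 2q + 1$ if $G$ has no isolated vertices. In 1991, Sidorenko conjectured that $R(K_3, G) \le p + q$, which would halve the coefficient of $q$ and would be tight for every tree. We prove that $R(K_3, G) \le p + \lceil 3q/2 \rceil$ whenever $q$ exceeds an absolute constant. This does not settle Sidorenko's conjecture, but it closes half of the gap between the known and conjectured coefficients. The proof is based on a random procedure that repairs a partial embedding by moving vertices into an independent set of the triangle-free graph.
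\end{abstract}

\section{Introduction}

For a graph $G$, the Ramsey number $R(K_3, G)$ is the least $N$ such that $G$ is a subgraph of the complement $\overline{H}$ of every triangle-free graph $H$ on $N$ vertices. Throughout, $p$ and $q$ denote the numbers of vertices and edges of $G$. Chv\'{a}tal \cite{Ch} showed that if $G$ is a tree, then
$$R(K_3, G) = 2p - 1 = 2q + 1 = p + q.$$

Harary conjectured that no graph with $q$ edges and no isolated vertices has a larger Ramsey number than a tree with $q$ edges. Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} obtained an upper bound of about $8q/3$, and Sidorenko \cite{S91} lowered it to about $5q/2$. The conjecture was then proved twice.

\begin{theorem}[Goddard, Kleitman \cite{GK}; Sidorenko \cite{S93}]\label{thm:GK}
If $G$ has $q \ge 1$ edges and no isolated vertices, then $R(K_3, G) \le 2q + 1$.
\end{theorem}

Theorem \ref{thm:GK} has recently been extended to longer cycles. Cambie, Freschi, Morawski, Petrova and Pokrovskiy \cite{CFMPP} proved that $R(C_k, G) \le 2q + \lfloor (k-1)/2 \rfloor$ when $q$ is large in terms of $k$, and Cambie and Freschi \cite{CF} proved that $R(C_k, G) \le (k-1)q + 1$ for all $q$. Dragani\'{c} and Sudakov \cite{DS} bounded the Ramsey number of an arbitrary pair of graphs in terms of their numbers of edges. In all of these results the graphs have no isolated vertices.

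Since Theorem \ref{thm:GK} is tight for trees, any improvement must take the number of vertices into account. The following conjecture, which is recorded in the survey \cite{Ra}, strengthens Theorem \ref{thm:GK} for connected graphs.

\begin{conjecture}[Sidorenko \cite{S91}]\label{conj}
$R(K_3, G) \le p + q$ for every graph $G$.
\end{conjecture}

The conjecture is known at both ends of the range of densities. Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{BEFRS} showed that $R(K_3, G) = 2p - 1$ for connected $G$ with $p \ge 4$ and $q \le (17p+1)/15$. For complete graphs, Conjecture \ref{conj} is the bound $R(K_3, K_p) \le \binom{p+1}{2}$ of Erd\H{o}s and Szekeres \cite{ES}. For all large graphs with a positive fraction of the possible edges, it follows from the next theorem.

\begin{theorem}[Ajtai, Koml\'{o}s, Szemer\'{e}di \cite{AKS}]\label{thm:AKS}
$R(K_3, K_p) = O(p^2/\log p)$.
\end{theorem}

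These results leave open the graphs of moderate density. Suppose, for instance, that $G$ is $d$-regular with $d$ fixed. Embedding $G$ greedily requires about $dp = 2q$ spare vertices, which is also the bound in Theorem \ref{thm:GK}, whereas Conjecture \ref{conj} allows only $q$ of them. To our knowledge, no bound $p + cq + O(1)$ valid for all graphs has been proved with $c < 2$. We prove one with $c = 3/2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $G$ with $p$ vertices and $q$ edges satisfies
$$R(K_3, G) \le p + \max\left\{ \left\lceil \tfrac{3}{2} q \right\rceil, \, C \right\}.$$
\end{theorem}

For large graphs, Theorem \ref{thm:main} improves on Theorem \ref{thm:GK} as soon as $q > 2p$. It falls short of Conjecture \ref{conj}, which we do not prove. Taking $q \le \Delta p/2$ gives the following consequence, to be compared with the greedy bound $p + \Delta(p-1)$.

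\begin{corollary}
If $G$ has maximum degree $\Delta \ge 1$ and $p \ge 4C/3$ vertices, then $R(K_3, G) \le p + \lceil 3 \Delta p/4 \rceil$.
\end{corollary}

Section 2 sets up notation and proves three lemmas, the second of which is our main tool. Section 3 contains the proof of Theorem \ref{thm:main}, and Section 4 discusses what remains of Conjecture \ref{conj}.

\section{Preliminaries and Lemmas}

The letter $G$ is reserved for the graph to be embedded and $H$ for the graph in whose complement we embed it. We write $d(v)$ for the degree in $G$ of a vertex $v \in V(G)$. For $w \in V(H)$ and $K \subseteq V(H)$, we write $d_K(w)$ for the number of neighbors of $w$ in $K$ in the graph $H$. Given $X \subseteq V(G)$, a map $\varphi : X \to V(H)$ is \emph{valid} if it is injective and $\varphi(u)\varphi(v) \notin E(H)$ whenever $u, v \in X$ are adjacent in $G$. Thus $\overline{H}$ contains $G$ if and only if there is a valid map defined on all of $V(G)$. We use the convention $0^0 = 1$.

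Let $k$, $b$ and $j$ be nonnegative integers with $b \le k$. Shuffle a deck of $k$ cards, $b$ of which are marked, and let $\pi(k, b, j)$ be the probability that the top $\min\{j, k\}$ cards are all unmarked. The first lemma compares this probability with the one for drawing with replacement.

\begin{lemma}\label{lem:deck}
If $k \ge 1$, then
$$\pi(k, b, j) \ge \left( 1 - \frac{b}{k} \right)^j - \frac{2j}{k}.$$
\end{lemma}

\begin{proof}
If $j = 0$ then both sides equal $1$, and if $2j \ge k$ then the right side is at most $0$. Assume that $1 \le j < k/2$. Let $s = b/k$ and $y = \max\{0, 1 - b/(k-j)\}$, so that $0 \le y \le 1 - s$. We have
$$\pi(k, b, j) = \prod_{i=0}^{j-1} \max\left\{ 0, 1 - \frac{b}{k-i} \right\} \ge y^j.$$
By the mean value theorem,
$$(1-s)^j - y^j \le j(1-s)^{j-1} \left( \frac{b}{k-j} - \frac{b}{k} \right) = js(1-s)^{j-1} \cdot \frac{j}{k-j}.$$
The factor $js(1-s)^{j-1}$ is a binomial probability and so is at most $1$. Since $j/(k-j) \le 2j/k$, the lemma follows.
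\end{proof}

The usual way to exploit an independent set $K$ of $H$ is to fill it first, with vertices of large degree, and then to continue greedily; see, for example, \cite{BGS}. In the next lemma we reverse this order. We start from a valid map that avoids $K$ and move vertices into $K$ only when a conflict forces us to. The procedure is in the spirit of the resampling algorithm of Moser and Tardos \cite{MT}, although no vertex is moved twice. Its analysis uses the folklore fact that looking at the top of a shuffled deck does not help one to time a bet on the next card.

\begin{lemma}\label{lem:move}
Suppose that $\overline{H}$ does not contain $G$. Let $\varphi : X \to V(H)$ be valid, where $X \subseteq V(G)$, and let $K$ be an independent set of $H$ of size $k \ge 1$ that is disjoint from $\varphi(X)$. Then
$$\sum_{v \in X} \left( 1 - \frac{d_K(\varphi(v))}{k} \right)^{d(v)} \le p - k - 1 + \frac{4q}{k}.$$
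\end{lemma}

\begin{proof}
Fix an ordering of $V(G)$. At each stage of the following procedure, every vertex of $G$ is either \emph{at home}, \emph{waiting} or \emph{moved}. Initially the vertices of $X$ are at home, the other vertices are waiting, and all of $K$ is unused. As long as there are both a waiting vertex and an unused vertex of $K$, perform the following step.
\begin{enumerate}
\item Let $u$ be the first waiting vertex, and choose $z$ uniformly at random from the unused vertices of $K$.
\item Assign $u$ to $z$. From now on $u$ is moved and $z$ is used.
\item Every neighbor $v$ of $u$ in $G$ that is at home and satisfies $\varphi(v) z \in E(H)$ becomes waiting.
\end{enumerate}

Consider the map that sends each vertex $v$ at home to $\varphi(v)$ and each moved vertex to the vertex assigned to it. After every step, this map is injective. There is no conflict between two vertices at home because $\varphi$ is valid, and none between two moved vertices because $K$ is independent. There is none between a moved vertex and a vertex at home because of (3) and because no vertex ever returns home. The map is therefore valid. Since $\overline{H}$ does not contain $G$, some vertex is waiting at every stage. It follows that the procedure runs for exactly $k$ steps, and that at most $p - k - 1$ vertices are at home at the end.

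Fix $v \in X$. Consider any stage at which $v$ is at home. Suppose that $r$ vertices of $K$ are unused, that $b$ of these are adjacent to $\varphi(v)$ in $H$, and that $j$ neighbors of $v$ in $G$ have not yet been moved. We show by induction on $r$ that, conditional on the steps so far, $v$ is at home at the end with probability at least $\pi(r, b, j)$.

If $b = 0$, and in particular if $r = 0$, then $v$ stays at home with probability $1$. If $b \ge 1$ and $j \ge r$, then $\pi(r, b, j) = 0$. So assume that $b \ge 1$ and $j < r$. The next vertex $u$ to be moved is determined by the steps so far, and $u \neq v$. In the two displays below, a term with coefficient $0$ is omitted. If $u$ is adjacent to $v$, then $j \ge 1$, and by induction the probability is at least
$$\left( 1 - \frac{b}{r} \right) \pi(r-1, b, j-1) = \pi(r, b, j).$$
If $u$ is not adjacent to $v$, then $v$ is still at home after this step, and by induction the probability is at least
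$$\frac{b}{r} \, \pi(r-1, b-1, j) + \left( 1 - \frac{b}{r} \right) \pi(r-1, b, j).$$
This is the probability that the cards in positions $2, \dots, j+1$ of a shuffled deck of $r$ cards, $b$ of them marked, are all unmarked. Since $j + 1 \le r$, it also equals $\pi(r, b, j)$. This completes the induction.

Applying this to the initial stage and summing over $v \in X$, we obtain
$$\sum_{v \in X} \pi\big(k, d_K(\varphi(v)), d(v)\big) \le p - k - 1.$$
The lemma now follows from Lemma \ref{lem:deck} and $\sum_{v \in X} d(v) \le 2q$.
\end{proof}

The last lemma allows us to average over vertices of different degrees. For $s \ge 0$, define
$$\psi(s) = \big( \max\{0, 1 - s/4\} \big)^4.$$
This function is convex and nonincreasing, and $\psi(0) = 1$.

\begin{lemma}\label{lem:psi}
If $a \ge 4$ and $0 \le y \le 1$, then $(1-y)^a \ge \psi(ay)$.
\end{lemma}

\begin{proof}
Since $a/4 \ge 1$, Bernoulli's inequality gives $(1-y)^{a/4} \ge \max\{0, 1 - ay/4\}$. Now take fourth powers.
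\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:AKS}, there is an integer $p_0 \ge 10^5$ such that $R(K_3, K_p) \le 10^{-5} p^2$ for all $p \ge p_0$. Let $C = R(K_3, K_{p_0})$. Suppose that the theorem fails for this $C$, and let $G$ be a counterexample with as few vertices as possible. Then there is a triangle-free graph $H$ on
$$N = p + \max\{ \lceil 3q/2 \rceil, C \}$$
vertices whose complement does not contain $G$. Let $\delta$ and $\bar{d} = 2q/p$ be the minimum and average degrees of $G$, and let $t$ be the independence number of $H$.

The plan is as follows. We embed all of $G$ except one vertex. The failure to embed the last vertex splits the unused part of $H$ into a few independent sets, whose average size exceeds $3p/4$. If $t \le 7p/8$, then one of these sets receives few enough edges from the embedded vertices to contradict Lemma \ref{lem:move}. If $t > 7p/8$, we discard this embedding. A maximum independent set then holds most of $G$, and a random map into the rest of $H$ contradicts Lemma \ref{lem:move}.

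\begin{claim}\label{cl:basic}
Every vertex of $H$ has degree at most $t$, and $t \le p - 1$. Moreover, $p > 10^5$ and $\bar{d} < 2 \cdot 10^{-5} p$.
\end{claim}

\begin{proof}
Neighborhoods in $H$ are independent because $H$ is triangle-free. An independent set of size $p$ would give a copy of $G$ in $\overline{H}$, so $t \le p - 1$. Hence $R(K_3, K_p) > N \ge R(K_3, K_{p_0})$, which forces $p > p_0$. Finally, $3q/2 \le N < R(K_3, K_p) \le 10^{-5} p^2$, and this gives the bound on $\bar{d}$.
\end{proof}

Let $v_0$ be a vertex of $G$ of degree $\delta$. The graph $G - v_0$ has fewer vertices than $G$ and at most $q$ edges, so $R(K_3, G - v_0) \le N$ by minimality. Fix a valid map $\varphi$ on $V(G) \setminus \{v_0\}$, and let $F$ be the set of vertices of $H$ outside its image. Then
\begin{equation}\label{eq:F}
|F| = N - p + 1 > \frac{3q}{2} = \frac{3 \bar{d} p}{4}.
\end{equation}

\begin{claim}\label{cl:cover}
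The set $F$ has a partition into nonempty independent sets $K_1, \dots, K_\ell$ of $H$ with $\ell \le \delta$. Moreover, $q \ge 2p$ and $\delta \ge 4$.
\end{claim}

\begin{proof}
Each $z \in F$ is adjacent in $H$ to $\varphi(u)$ for some neighbor $u$ of $v_0$, since otherwise we could extend $\varphi$ by sending $v_0$ to $z$. Thus $F$ is covered by $\delta$ neighborhoods in $H$. These are independent sets, so they yield the partition.

Since $F$ is nonempty, we have $\delta \ge 1$. Theorem \ref{thm:GK} therefore applies to $G$ and gives
$$p + \frac{3q}{2} \le N \le R(K_3, G) - 1 \le 2q.$$
Hence $q \ge 2p$. By (\ref{eq:F}) and Claim \ref{cl:basic}, we have $3p < |F| \le \delta t < \delta p$, so $\delta \ge 4$.
\end{proof}

We now split according to the value of $t$. The two cases will contradict the two inequalities
\begin{equation}\label{eq:num}
\left( \frac{17}{24} \right)^4 = \frac{1}{4} + \frac{577}{331776} > \frac{1}{4} + 10^{-3}, \qquad
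\left( \frac{17}{24} \right)^6 = \frac{1}{8} + \frac{249697}{191102976} > \frac{1}{8} + 10^{-3}.
\end{equation}

\begin{case}
$t \le 7p/8$.
\end{case}

Let $k_i = |K_i|$. For $1 \le i \le \ell$, define $s_{v_0, i} = 0$ and
$$s_{v,i} = \frac{d(v) \, d_{K_i}(\varphi(v))}{k_i} \quad \text{for } v \neq v_0.$$
Apply Lemma \ref{lem:move} to $\varphi$ and $K_i$. Since $\delta \ge 4$, Lemma \ref{lem:psi} bounds the term belonging to $v$ from below by $\psi(s_{v,i})$. Adding $\psi(s_{v_0,i}) = 1$ to both sides gives
\begin{equation}\label{eq:each}
\sum_{v \in V(G)} \psi(s_{v,i}) \le p - k_i + \frac{4q}{k_i}.
\end{equation}

Give each pair $(v, i)$ the weight $k_i/(p|F|)$. These weights sum to $1$. By Claim \ref{cl:basic} and (\ref{eq:F}), the weighted mean of the numbers $s_{v,i}$ is
$$\frac{1}{p|F|} \sum_{v \neq v_0} d(v) \, d_F(\varphi(v)) \le \frac{2qt}{p|F|} \le \frac{4t}{3p} \le \frac{7}{6}.$$
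Multiply (\ref{eq:each}) by $k_i/(p|F|)$ and sum over $i$. As $\psi$ is convex and nonincreasing, Jensen's inequality yields
$$\left( \frac{17}{24} \right)^4 = \psi\left( \frac{7}{6} \right) \le 1 - \frac{1}{p|F|} \sum_{i=1}^{\ell} k_i^2 + \frac{4q\ell}{p|F|}.$$

We have $\ell \le \delta \le \bar{d}$. The Cauchy--Schwarz inequality and (\ref{eq:F}) give
$$\frac{1}{p|F|} \sum_{i=1}^{\ell} k_i^2 \ge \frac{|F|}{p\ell} > \frac{3}{4},$$
while (\ref{eq:F}) and Claim \ref{cl:basic} give
$$\frac{4q\ell}{p|F|} \le \frac{8\bar{d}}{3p} < 10^{-3}.$$
Therefore $(17/24)^4 < 1/4 + 10^{-3}$, contrary to (\ref{eq:num}).

\begin{case}
$t > 7p/8$.
\end{case}

Write $x = t/p$, so that $7/8 < x < 1$. Let $K$ be an independent set of $H$ of size $t$, let $O = V(H) \setminus K$, and let $n = |O| - 1$. Since $t \le p - 1$ and $q \ge 2p$, we have $n \ge 3q/2 \ge 3p$. Set $\beta = t/n$. Then
\begin{equation}\label{eq:beta}
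\beta \le \frac{2t}{3q} = \frac{4x}{3\bar{d}} < 1.
\end{equation}

Fix an ordering of $V(G)$, and let $e(v)$ be the number of neighbors of $v$ that precede it. Note that $\sum_v e(v) = q$. Choose an injective map $\sigma : V(G) \to O$ uniformly at random. Let $X$ be the set of $v \in V(G)$ such that $\sigma(u)\sigma(v) \notin E(H)$ for every neighbor $u$ of $v$ that precedes $v$. The restriction of $\sigma$ to $X$ is always valid, and its image avoids $K$. For $v \in V(G)$, define the random variable
$$Y_v = \left( 1 - \frac{d_K(\sigma(v))}{t} \right)^{d(v)} \in [0, 1].$$
By Lemma \ref{lem:move}, every outcome satisfies
\begin{equation}\label{eq:upper}
\sum_{v \in X} Y_v \le p - t - 1 + \frac{4q}{t}.
\end{equation}

We bound the expectation of the left side from below. Fix $v$ and condition on $\sigma(v) = w$. The images of the $e(v)$ earlier neighbors of $v$ are then drawn without replacement from the $n$ vertices of $O \setminus \{w\}$, at most $t$ of which are adjacent to $w$. By Lemma \ref{lem:deck},
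$$\mathbb{P}\big( v \in X \mid \sigma(v) = w \big) = \pi\big(n, d_O(w), e(v)\big) \ge (1-\beta)^{e(v)} - \frac{2e(v)}{n}.$$
Next, there are at most $t^2$ edges of $H$ between $K$ and $O$, by Claim \ref{cl:basic}. As $\sigma(v)$ is uniform on $O$, the expectation of $d_K(\sigma(v))/t$ is at most $t/|O| \le \beta$. Jensen's inequality gives $\mathbb{E}[Y_v] \ge (1-\beta)^{d(v)}$. Since $Y_v$ is determined by $\sigma(v)$ and lies in $[0,1]$, we conclude that
$$\mathbb{E}\big[ \mathbf{1}_{\{v \in X\}} Y_v \big] \ge (1-\beta)^{e(v) + d(v)} - \frac{2e(v)}{n}.$$

The average of $e(v) + d(v)$ over $V(G)$ is $3q/p = 3\bar{d}/2$, and $2q/n \le 4/3$. Summing over $v$ and using the convexity of $a \mapsto (1-\beta)^a$, we get
$$\mathbb{E}\left[ \sum_{v \in X} Y_v \right] \ge p(1-\beta)^{3\bar{d}/2} - \frac{4}{3}.$$
Since $\bar{d} \ge 4$, Lemma \ref{lem:psi} and (\ref{eq:beta}) show that
$$(1-\beta)^{3\bar{d}/2} \ge \psi(\bar{d}\beta)^{3/2} \ge \psi(4x/3)^{3/2} = \left( 1 - \frac{x}{3} \right)^6.$$
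Compare these bounds with (\ref{eq:upper}), noting that $4q/t = 2\bar{d}/x < 3\bar{d}$. By Claim \ref{cl:basic},
$$\left( 1 - \frac{x}{3} \right)^6 + x - 1 \le \frac{1 + 3\bar{d}}{p} < 10^{-3}.$$

As a function of $x$, the left side has derivative $1 - 2(1 - x/3)^5$, which is positive on $[7/8, 1]$. It is therefore at least its value at $x = 7/8$, which is $(17/24)^6 - 1/8$. This contradicts (\ref{eq:num}), and Theorem \ref{thm:main} follows. \qed

\section{Conclusions and Future Work}

Conjecture \ref{conj} remains open, and it seems that Lemma \ref{lem:move} alone cannot settle it. Suppose that $N = p + cq$, that $G$ is regular of large degree, and that the degrees and the independence number of $H$ are all close to $cp/2$. The lemma then keeps only a fraction of about $1/e$ of the vertices at home, while a fraction $1 - c/2$ is needed. This suggests a barrier at $c = 2 - 2/e \approx 1.26$. The loss comes from treating every neighbor of a vertex at home as if it were eventually moved. A better bound should follow if one can exploit the edges that have both ends at home.

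It would also be interesting to remove the constant $C$ from Theorem \ref{thm:main}. Our value of $C$ is very large, because we use Theorem \ref{thm:AKS} to make the error term in Lemma \ref{lem:deck} negligible. Finally, Lemma \ref{lem:move} does not assume that $H$ is triangle-free. It may therefore help in bounding $R(C_k, G)$ in terms of both $p$ and $q$, which would refine the results of \cite{CF, CFMPP}.

\end{document}
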